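# A short proof of Bergner's theorem on simplicial monoids and Segal categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that simplicial monoids are Quillen equivalent to reduced Segal categories. It applies without change to any fixed set of objects. There is one computation: on a simplicial space freely generated by a diagram of outer faces, the unit of the nerve adjunction is a disjoint union of Segal maps. The theorem then follows from the standard resolution and the diagonal lemma for bisimplicial sets.

## 1. The theorem

"Space" means simplicial set. Fix a set $O$. For monoids, take $O$ to be a point.

Let $\mathcal C$ be the category of simplicial categories with object set $O$, and functors that are the identity on $O$. In its usual model structure, weak equivalences and fibrations are detected on morphism spaces.

Let $\mathcal P$ be the category of functors $X\colon\Delta^{op}\to\mathrm{sSet}$ with $X_0=O$, and maps that are the identity on $O$. In $X_{k,m}=(X_k)_m$, we call $k$ the *level* and $m$ the *internal degree*. Restriction to consecutive edges gives the *Segal maps*
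$$
\sigma_n\colon X_n\longrightarrow X_1^{(n)}:=\underbrace{X_1\times_O\cdots\times_O X_1}_{n},
$$
where $\sigma_0=\mathrm{id}_O$. We call $X$ *Segal* if every $\sigma_n$ is a weak equivalence.

Give $\mathcal P$ the projective model structure, whose weak equivalences and fibrations are levelwise. Let $L\mathcal P$ be its left Bousfield localization at the spine inclusions, which represent the Segal maps. The appendix recalls the construction of these model categories.

Applying the ordinary nerve and its left adjoint, the fundamental category, **separately in each internal degree** gives an adjunction
$$
\tau\colon\mathcal P\rightleftarrows\mathcal C\colon N .
$$
Write $\eta$ for its unit. The nerve is fully faithful, so $\tau ND\cong D$ and $\eta_{ND}$ is an isomorphism for every $D\in\mathcal C$.

**Theorem (Bergner).** *For every set $O$, the adjunction $\tau\colon L\mathcal P\rightleftarrows\mathcal C\colon N$ is a Quillen equivalence.*

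For $O=*$ this is the main theorem of [Be, Theorem 1.6]. There $L\mathcal P$ is written $\mathcal{LSS}p_{*,f}$, and the model category $\mathcal Alg^{\mathcal T_M}$ is identified with $\mathcal C$ by $A\mapsto A(T_1)$. For general $O$ it is the equivalence that concludes [Be, §5].

### Previous proofs

Bergner's proof [Be], with its correction, passes through homotopy algebras over the theory of monoids. It needs a version of Badzioch's rigidification theorem [Bad], auxiliary model structures, a filtration of the nerves of free monoids, and homotopy colimit decompositions.

The most direct proof I know is Lurie's [Lu, Theorem 2.2.16], as streamlined by Stanculescu [St, §3]. It also covers more general enrichments, and has three steps:

1. It writes the morphism spaces of $\tau X$ as colimits over auxiliary categories $\mathcal J_{x,y}$.
2. It proves that these diagrams are projectively cofibrant when $X$ is cofibrant [Lu, Proposition 2.2.6].
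3. It compares their homotopy colimits with those over a subcategory.

There are also ∞-categorical approaches. Haugseng [Ha] proves a general rectification theorem using the theory of enriched ∞-categories. Yanovski [Ya, §2.3] sketches how the necklace formula of Barkan and Steinebrunner [BS] compares Segal monoids with homotopy algebras. That comparison still leaves the passage to strict monoids.

### What is new, and what is borrowed

The contribution is a proof of the full Quillen equivalence that uses none of this machinery. It never computes $\tau$ on a general object, analyzes no cofibrant objects or cell attachments, and needs no cofinality argument or intermediate model category. These are replaced by Lemma 1, which for monoids identifies a unit map, at level $k$, with
$$
\coprod_{n_1,\dots,n_k\ge0}X_{n_1+\dots+n_k}
\xrightarrow{\ \coprod\sigma\ }
\coprod_{n_1,\dots,n_k\ge0}X_1^{\,n_1+\dots+n_k}
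=\Big(\coprod_{n\ge0}X_1^{\,n}\Big)^k .
$$

The ingredients are classical. The bar-construction zigzag in Proposition 2 follows the method of May and Thomason [MT]; see also Thomason [Th] for one-fold deloopings. Rectifications of Segal categories go back to Dwyer, Kan and Smith [DKS] and to Schwänzl and Vogt [SV]. Formula (1) below appears in Hackney and Kock [HK, Corollary 2.1.4]. I claim no priority for these constructions. What I have not seen elsewhere is their use to prove Bergner's theorem directly. The point is that the comparison map can be taken to be the unit $\eta$ itself, and the resolution need not be shown to be cofibrant.

## 2. Standard facts

The proof uses four textbook results.

**(S1)** A map of bisimplicial sets that is a weak equivalence for each fixed value of one index induces a weak equivalence of diagonals [GJ, §IV.1].

**(S2)** If an augmented simplicial set $K\to K_{-1}$ has an extra degeneracy, then the augmentation is a weak equivalence to the discrete space $K_{-1}$ [GJ, §III.5].

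**(S3)** Let $\mathcal M$ be a model category and $\mathcal M^f$ its full subcategory of fibrant objects. After inverting weak equivalences, the inclusion $\mathrm{Ho}(\mathcal M^f)\to\mathrm{Ho}(\mathcal M)$ is an equivalence. A Quillen adjunction is a Quillen equivalence if its right derived functor is an equivalence [Ho, 1.2.3, 1.3.13].

**(S4)** Let $L\mathcal M$ be the left Bousfield localization of a left proper simplicial model category $\mathcal M$ at a set $S$ of maps between cofibrant objects. Then [Hi, 3.1.5, 3.2.13, 3.3.18, 3.4.1]:

- The fibrant objects of $L\mathcal M$ are the fibrant $X\in\mathcal M$ for which $\mathrm{Map}(s,X)$ is a weak equivalence for all $s\in S$.
- Weak equivalences of $\mathcal M$ are weak equivalences of $L\mathcal M$. The converse holds for maps between fibrant objects of $L\mathcal M$.
- A left Quillen functor on $\mathcal M$ that sends $S$ to weak equivalences is left Quillen on $L\mathcal M$.

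In particular, the fibrant objects of $L\mathcal P$ are the levelwise Kan Segal objects.

Since $O$ is discrete, $X_1^{(n)}$ is a disjoint union of finite products of fibers of $X_1\to O\times O$. Disjoint unions and finite products of spaces preserve weak equivalences, which gives two further observations.

**(a)** A map $f$ in $\mathcal C$ is a weak equivalence if and only if $Nf$ is a levelwise weak equivalence.

**(b)** Being Segal is invariant under levelwise weak equivalence. In particular, an object levelwise equivalent to a nerve is Segal.

## 3. The proof

### Step 1. The unit on free objects

A map $a\colon[k]\to[n]$ in $\Delta$ is *active* if $a(0)=0$ and $a(k)=n$. A map is *inert* if it is the inclusion of an interval, $t\mapsto t+c$. Every map $\theta\colon[k]\to[n]$ factors uniquely as an active map followed by an inert map, through the interval $[\theta(0),\theta(k)]$.

Let $\mathcal I$ be the category of presheaves of spaces $A$ on the subcategory of inert maps, with $A_0=O$ and maps fixing $O$. The Segal maps of such an $A$ are defined, because they involve only inert maps. Let $U\colon\mathcal P\to\mathcal I$ be restriction. It forgets operators but keeps all the spaces $X_k$.

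The functor $U$ has a left adjoint $F$, given by
$$
(FA)_k=\coprod_{a\colon[k]\to[n]\ \text{active}}A_n, \tag{1}
$$
where $n$ varies. A simplicial operator $\theta$ acts by $\theta^*(a,x)=(a',i^*x)$, where $a\theta=ia'$ is the active–inert factorization. Uniqueness of the factorization makes this functorial. The only active map out of $[0]$ is the identity, so $(FA)_0=O$.

The unit $\iota\colon A\to UFA$ is $x\mapsto(\mathrm{id},x)$. Since $(a,x)=a^*\iota(x)$, a map $f\colon A\to UY$ extends uniquely to a map $FA\to Y$, namely $(a,x)\mapsto a^*f(x)$. This verifies the adjunction.

**Lemma 1.** *For $A\in\mathcal I$, the unit $\eta\colon FA\to N\tau FA$ is isomorphic at level $k$ to the disjoint union of Segal maps*
$$
\coprod_{[k]\to[n]\ \mathrm{active}}\big(\sigma_n\colon A_n\to A_1^{(n)}\big).
$$

*Proof.* All constructions are performed in each internal degree separately, so we may assume that $A$ takes values in sets. Let $P$ be the free category on the graph $A_1\rightrightarrows O$. Its morphisms are the paths, $\coprod_{n\ge0}A_1^{(n)}$.

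Let $D$ be a category with object set $O$. A simplex of $ND$ is a string of composable arrows, and inert operators select substrings. A map $A\to UND$ is therefore determined by its component $f$ at level one. Conversely, every map of graphs $f$ fixing $O$ extends to such a map, by applying $f$ to each entry of $\sigma_n(x)$. Hence, naturally in $D$,
$$
\mathrm{Hom}(FA,ND)\cong\mathrm{Hom}(A,UND)\cong\mathrm{Hom}(P,D).
$$
Thus $\tau FA=P$. Taking the identity of $P$ on the right shows that $\eta(a,x)=a^*\sigma_n(x)$, where $\sigma_n(x)\in(NP)_n$ is viewed as a string of $n$ paths of length one.

An element of $(NP)_k$ is a string of $k$ composable paths, possibly empty. Equivalently, it is a single path, of some length $n$, together with cut points $0=a(0)\le\dots\le a(k)=n$. So
$$
(NP)_k=\coprod_{a\colon[k]\to[n]\ \text{active}}A_1^{(n)} .
$$
The element $a^*\sigma_n(x)$ is the path $\sigma_n(x)$ cut at the points $a(0),\dots,a(k)$. That is, $\eta(a,x)=(a,\sigma_n(x))$. ∎

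### Step 2. Resolving by free objects

Put $T=FU$, with counit $\varepsilon\colon T\to\mathrm{id}$. The standard resolution of $X\in\mathcal P$ is the simplicial object $[q]\mapsto T^{q+1}X$, with
$$
d_i=T^i\varepsilon T^{q-i},\qquad s_i=T^iF\iota UT^{q-i}.
$$
It is augmented to $X$ by $\varepsilon$. Let $BX\in\mathcal P$ be the diagonal in the resolution degree and the internal degree:
$$
(BX)_{k,m}=(T^{m+1}X)_{k,m}.
$$
The augmentation gives a natural map $p\colon BX\to X$.

**Proposition 2.** *If $X$ is Segal, then both maps in*
$$
X\xleftarrow{\ p\ }BX\xrightarrow{\ \eta\ }N\tau BX \tag{2}
$$
*are levelwise weak equivalences.*

*Proof.* After applying $U$, the resolution has the extra degeneracy $\iota\colon UT^{q}X\to UT^{q+1}X$ for $q\ge0$. The required identities are the triangle identity and the naturality of $\iota$. By (S2), the map $(T^{\bullet+1}X)_{k,m}\to X_{k,m}$ is a weak equivalence for all $k$ and $m$. By (S1), $p$ is a levelwise weak equivalence.

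If $Y$ is Segal, Lemma 1 with $A=UY$ shows that $\eta\colon TY\to N\tau TY$ is a levelwise weak equivalence. By (b), $TY$ is again Segal. By induction,
$$
\eta\colon T^{q+1}X\to N\tau T^{q+1}X
$$
is a levelwise weak equivalence for every $q\ge0$. Since $N$, $\tau$ and $\eta$ are computed in each internal degree separately, the diagonal of these maps is exactly $\eta_{BX}$. Now apply (S1) at each level. ∎

### Step 3. The Quillen equivalence

The functor $N$ sends fibrations and trivial fibrations to levelwise ones, because both classes are closed under finite products and disjoint unions of spaces. So $\tau$ is left Quillen on $\mathcal P$. The Segal maps of every nerve are isomorphisms, so $\tau$ inverts the spine inclusions, by adjunction and Yoneda's lemma. By (S4), $\tau$ is left Quillen on $L\mathcal P$.

Put $R=\tau B$. By (2), two-out-of-three and (a), $R$ sends levelwise weak equivalences between Segal objects to weak equivalences. By (S4), it therefore preserves weak equivalences between fibrant objects of $L\mathcal P$. Hence we have functors
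$$
\mathrm{Ho}(\mathcal C^f)\xrightarrow{\ N\ }\mathrm{Ho}\big((L\mathcal P)^f\big)\xrightarrow{\ R\ }\mathrm{Ho}(\mathcal C)\xrightarrow{\ N\ }\mathrm{Ho}(L\mathcal P). \tag{3}
$$

The composite $NR$ is isomorphic to the inclusion, by (2).

The composite $RN$ is also isomorphic to the inclusion. Indeed, for $D\in\mathcal C$ the natural map $\tau p\colon RND\to\tau ND\cong D$ satisfies
$$
N(\tau p)\circ\eta_{BND}=\eta_{ND}\circ p .
$$
Here $\eta_{ND}$ is an isomorphism, while $p$ and $\eta_{BND}$ are levelwise weak equivalences by Proposition 2. So $\tau p$ is a weak equivalence by (a).

Both inclusions are equivalences by (S3). Thus $R$ has a left and a right inverse up to isomorphism, and all three functors in (3) are equivalences. Since $N$ preserves all weak equivalences, the last functor in (3) is its right derived functor. By (S3), the adjunction is a Quillen equivalence. ∎

## Appendix. The model structures

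This appendix constructs the model categories in the statement, so that nothing depends on the lemmas of [Be]. For $\mathbf x=(x_0,\dots,x_n)\in O^{n+1}$, write $X(\mathbf x)\subseteq X_n$ for the summand with vertices $\mathbf x$.

**The unlocalized structures.** Both $\mathcal C$ and $\mathcal P$ are categories of simplicial objects in a many-sorted variety of algebras. For $\mathcal C$, the sorts are pairs of objects. For $\mathcal P$, the sorts are the tuples $\mathbf x$ and the operations are the simplicial operators; in addition, each sort $(x_0)$ has a constant to which all its elements are equal.

By Quillen's theorem [Qu, II.4, Theorem 4], such a category has a simplicial model structure with weak equivalences and fibrations detected on each sort. It is locally presentable and cofibrantly generated, by the free maps on the boundary and horn inclusions. Hence it is combinatorial.

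**The spine inclusions.** Let $\Delta_{\mathbf x}\in\mathcal P$ be the standard $n$-simplex with its vertices glued to $O$ along $\mathbf x$, constant in the internal direction. It is free on one generator of sort $\mathbf x$. So it is cofibrant, and $\mathrm{Map}(\Delta_{\mathbf x},X)=X(\mathbf x)$. For $n\ge2$, the spine inclusion is
$$
\varphi_{\mathbf x}\colon\coprod_{i=1}^n\Delta_{(x_{i-1},x_i)}\longrightarrow\Delta_{\mathbf x},
$$
where the coproduct in $\mathcal P$ is the union along $O$. Its source is cofibrant, and $\mathrm{Map}(\varphi_{\mathbf x},X)$ is the summand $X(\mathbf x)\to\prod_iX(x_{i-1},x_i)$ of $\sigma_n$.

**The localization.** The generating cofibrations $\partial\Delta[m]\otimes\Delta_{\mathbf x}\to\Delta[m]\otimes\Delta_{\mathbf x}$ are injective, since in each internal degree they include a coproduct summand. Pushouts and transfinite compositions in $\mathcal P$ are computed levelwise. Thus all cofibrations are injective, and $\mathcal P$ inherits left properness from spaces. A left proper combinatorial model category has a left Bousfield localization at any set of maps (Smith's theorem, [Bar, Theorem 4.7]). Localizing at $\{\varphi_{\mathbf x}\}$ defines $L\mathcal P$.

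Bergner writes the localizing family as a single coproduct. For $O=*$ this gives the same localization, because $\mathcal P$ is pointed and each $\varphi_{\mathbf x}$ is a retract of the coproduct. For general $O$ we localize at the family itself, as in [St]. This gives the fibrant objects specified in [Be], namely the levelwise Kan Segal categories.
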